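\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cW}{{\mathcal W}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Solutions for deformed Delsarte polynomials]
{On the hypergeometric solutions attached to \\ deformed Delsarte polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adolphson and Sperber showed that the differential module of a monomial
deformation of a generalized Delsarte polynomial has an explicit basis of
hypergeometric solutions at the origin. We give a short proof that uses only
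Taylor's formula and a first-order recurrence on the lattice points of a cone.
The fundamental solution matrix and the differential equations of the monomials
then follow by linear algebra.
\end{abstract}
\maketitle

\section{Introduction}

Fix a set $A=\{\ba_1,\dots,\ba_m\}$ of linearly independent vectors in $\ZZ^n$,
and a point $\ba_0\in\ZZ^n$ in the relative interior of the simplex with
vertices $A$. Clearing denominators in the barycentric coordinates of $\ba_0$
gives positive integers $\ell_0,\dots,\ell_m$, with no common factor, for which
\begin{equation}\label{rel}
\ell_0\ba_0=\sum_{j=1}^m\ell_j\ba_j,\qquad \ell_0=\sum_{j=1}^m\ell_j.
\end{equation}
We study the family of Laurent polynomials
\[
f_\lambda=\sum_{j=1}^m\ell_jx^{\ba_j}-\ell_0\lambda x^{\ba_0}.
\]

Points in the real span of $A$ will always be written in the basis $A$: \emph{the
symbol $u_j$ denotes the coefficient of $\ba_j$ in $u$.} Thus the $j$-th
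coordinate of $\ba_0$ is $\ell_j/\ell_0$. Let $M$ be the set of points of $\ZZ^n$
in this span with all coordinates $\geq0$, and put
\[
\cB=\{\bb\in M\mid \text{$b_j<1$ for $j=1,\dots,m$}\}.
\]
This is a finite set. We call a point of $M$ \emph{interior} if all its
coordinates are positive. We write $\ZZ A$ for the group generated by $A$ and
$\ZZ A_+$ for $\ZZ A+\ZZ\ba_0$. Since $\gcd(\ell_1,\dots,\ell_m)=1$, the order of
$\ba_0$ modulo $\ZZ A$ is $\ell_0$.

Let $S$ be the free $\CC[\lambda]$-module on the monomials $x^u$, $u\in M$. It
carries the commuting operators
\[
D_i=x_i\frac{\partial}{\partial x_i}+x_i\frac{\partial f_\lambda}{\partial x_i}
\quad(i=1,\dots,n),\qquad
D_\lambda=\frac{\partial}{\partial\lambda}-\ell_0x^{\ba_0}.
\]
Letting $\partial_\lambda$ act through $D_\lambda$ makes $S$ and
$\cW=S/\sum_{i=1}^nD_iS$ into left modules over
$\cD=\CC[\lambda]\langle\partial_\lambda\rangle$. The elements of
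$\Hom_\cD(\cW,\CC[[\lambda]])$ are the formal solutions of $\cW$ at the origin.
We keep the name $x^u$ for the class of $x^u$, and we write
$(z)_k=z(z+1)\cdots(z+k-1)$.

Our purpose is to give a simple proof of the main result of Adolphson and Sperber
\cite[Corollary~3.18 and Theorem~4.7]{AS}.

\begin{theorem}\label{main}
{\bf (a)} For each $\bb\in\cB$ there is a unique
$\xi_\bb\in\Hom_\cD(\cW,\CC[[\lambda]])$ such that $\xi_\bb(x^\bb)$ has constant
term $1$ and $\xi_\bb(x^{\bb'})$ has constant term $0$ for all other
$\bb'\in\cB$. The $\xi_\bb$ form a basis of $\Hom_\cD(\cW,\CC[[\lambda]])$.

{\bf (b)} Let $u\in M$. If $u\not\equiv\bb\pmod{\ZZ A_+}$, then $\xi_\bb(x^u)=0$.
Otherwise there are unique integers $t\in\{0,\dots,\ell_0-1\}$ and
$k_1,\dots,k_m\geq0$ with
\[
w:=u+t\ba_0=\bb+\sum_{j=1}^mk_j\ba_j,
\]
and
\begin{equation}\label{formula}
\xi_\bb(x^u)=\bigg(\prod_{j=1}^m\frac{(b_j)_{k_j}}{(-\ell_j)^{k_j}}\bigg)
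\frac{(-\ell_0\lambda)^t}{t!}\,
\sum_{\sigma=0}^\infty
\frac{\displaystyle\prod_{j=1}^m\prod_{i=0}^{\ell_j-1}
      \Big(\frac{w_j+i}{\ell_j}\Big)_\sigma}
     {\displaystyle\prod_{i=1}^{\ell_0}\Big(\frac{t+i}{\ell_0}\Big)_\sigma}\,
\lambda^{\sigma\ell_0}.
\end{equation}
\end{theorem}

The factor $i=\ell_0-t$ of the denominator is $\sigma!$, so the sum is a classical
${}_{\ell_0}F_{\ell_0-1}$ in the variable $\lambda^{\ell_0}$. The basis is the same
as in \cite{AS}, where our $b_j$, $t$, $k_j$ and $\xi_\bb(x^u)$ are called $v_j$,
$s_0$, $-s_j$ and $G_u^{(\bb)}(\lambda)$.

The proof occupies Section~2. A solution is determined by the constant terms
$c(u)$ of its values on the monomials, and the only condition on them is
\[
c(u+\ba_j)=-\frac{u_j}{\ell_j}\,c(u).
\]
This recurrence can be solved by inspection, starting from arbitrary values on
$\cB$. That one step gives the existence, independence and completeness of the
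solutions, together with their coefficients.

The original proof is the only one we know in this generality. It realizes
solutions as series in the $x^{-u}$ killed by truncated adjoint operators, and
passes to the fiber $\lambda=0$ by Dwork's deformation method \cite{D}. It then
finds a basis of that fiber from a filtered Koszul complex and a regular sequence,
and builds the dual basis from auxiliary series with fractional exponents. Of
these steps we keep only the passage to $\lambda=0$, in the form of Taylor's
formula.

That use of Taylor's formula is not new. It is Dwork's method written out in
coefficients, and Borisov and Horja \cite[Section~3]{BH} use it to turn their
better behaved GKZ system into linear equations for the initial values. They solve
those equations at a general point, degree by degree, through the exactness of a
Koszul complex. Our observation is that at $\lambda=0$ the equations are explicit
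enough to make any dimension count unnecessary. For deformations of Fermat
hypersurfaces, Kloosterman \cite[Section~5]{Kl} had already obtained
hypergeometric series by expanding in $\lambda$ and reducing each term in the
cohomology of the undeformed fiber. Related equations are found by G\"ahrs
\cite{G} for invertible pencils, by Tanab\'e \cite{T} through Mellin transforms,
and by Abdelraouf and Gugiatti \cite{AG} through GKZ systems. Davis et al.\
\cite{Da} apply the results of \cite{AS} to K3 pencils.

Sections~3 and~4 treat the two applications of Theorem~\ref{main} made in
\cite{AS}: the fundamental solution matrix, and the differential equations of the
monomials. There they require Kouchnirenko's theorem \cite{Ko}, a second regular
sequence, and an induction over subcomplexes of Koszul complexes. We obtain them
from Theorem~\ref{main} and a pigeonhole argument. No result from the literature
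is used in any of the proofs.

{\bf Example.} Let $f_\lambda=x_1^6+2x_2^6+3x_3^6-6\lambda x_1x_2^2x_3^3$, as in
\cite[Section~11]{AS}. Here $(\ell_0,\ell_1,\ell_2,\ell_3)=(6,1,2,3)$. The
monomials $x^\bb=x_1x_2^2x_3^3$ and $x^{\bb'}=x_1^5x_2^4x_3^3$ correspond to the
points of $\cB$ with coordinates $(\frac16,\frac13,\frac12)$ and
$(\frac56,\frac23,\frac12)$. We have
\[
\bb+4\ba_0=\bb'+\ba_2+2\ba_3,\qquad \bb'+2\ba_0=\bb+\ba_1+\ba_2+\ba_3,
\]
so \eqref{formula} gives, after cancellation,
\begin{align*}
\xi_\bb(x^\bb)&={}_2F_1(\tfrac16,\tfrac16;\tfrac13;\lambda^6), &
\xi_{\bb'}(x^\bb)&=-\tfrac32\lambda^4\,{}_2F_1(\tfrac56,\tfrac56;\tfrac53;\lambda^6),\\
\xi_\bb(x^{\bb'})&=-\tfrac1{12}\lambda^2\,{}_2F_1(\tfrac76,\tfrac76;\tfrac43;\lambda^6), &
\xi_{\bb'}(x^{\bb'})&={}_2F_1(\tfrac56,\tfrac56;\tfrac23;\lambda^6).
\end{align*}
(The 2023 version of \cite{AS} prints the two constants as $-27$ and $-\frac12$.
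Those values omit the powers of the $\ell_j$ in the general formula
\cite[(4.9)]{AS}, which agrees with ours.)

\section{Solutions at the origin}

We start by writing the relations of $\cW$ in the coordinates given by $A$ (compare
\cite[Lemma~5.29]{AS}).

\begin{lemma}\label{relations}
The $\CC[\lambda]$-module $\sum_{i=1}^nD_iS$ is spanned by the elements
\[
r_j(u)=u_jx^u+\ell_jx^{u+\ba_j}-\ell_j\lambda x^{u+\ba_0}
\qquad(u\in M,\ j=1,\dots,m).
\]
\end{lemma}

\begin{proof}
Let $h$ be a linear form on ${\mathbb R}^n$ with coefficients $h_1,\dots,h_n$. By
\eqref{rel},
\[
\sum_{i=1}^nh_iD_i(x^u)
=h(u)x^u+\sum_{j=1}^m\ell_jh(\ba_j)x^{u+\ba_j}-\ell_0h(\ba_0)\lambda x^{u+\ba_0}
=\sum_{j=1}^mh(\ba_j)r_j(u).
\]
As $A$ is linearly independent, the values $h(\ba_j)$ can be chosen at will. So
the $D_i(x^u)$ and the $r_j(u)$ have the same span, and the $D_i$ are
$\CC[\lambda]$-linear.
\end{proof}

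\begin{proposition}\label{taylor}
For $\xi\in\Hom_\cD(\cW,\CC[[\lambda]])$, let $c(u)$ be the constant term of
$\xi(x^u)$. Then $\xi\mapsto c$ is an isomorphism onto the space of functions
$c:M\to\CC$ such that
\begin{equation}\label{rec}
w_jc(w)+\ell_jc(w+\ba_j)=0\qquad(w\in M,\ j=1,\dots,m).
\end{equation}
Its inverse is given by
\begin{equation}\label{series}
\xi(x^u)=\sum_{s=0}^\infty c(u+s\ba_0)\frac{(-\ell_0\lambda)^s}{s!}.
\end{equation}
\end{proposition}

\begin{proof}
A $\CC[\lambda]$-linear map $\xi:S\to\CC[[\lambda]]$ is $\cD$-linear exactly when
\[
\frac{d}{d\lambda}\xi(x^u)=-\ell_0\,\xi(x^{u+\ba_0})\qquad(u\in M).
\]
These equations imply \eqref{series}, by Taylor's formula. Conversely, the series
\eqref{series} satisfy them for every function $c$. Hence the $\cD$-linear maps on
$S$ correspond to arbitrary functions $c:M\to\CC$.

By Lemma~\ref{relations}, such a map factors through $\cW$ if and only if it kills
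every $r_j(u)$. From \eqref{series} we get
\[
\xi(r_j(u))=\sum_{s=0}^\infty
\bigg[\Big(u_j+\frac{s\ell_j}{\ell_0}\Big)c(u+s\ba_0)+\ell_jc(u+s\ba_0+\ba_j)\bigg]
\frac{(-\ell_0\lambda)^s}{s!},
\]
where the term $s\ell_j/\ell_0$ comes from $-\ell_j\lambda x^{u+\ba_0}$. The bracket
is the left-hand side of \eqref{rec} at $w=u+s\ba_0$. So these series all vanish if
and only if \eqref{rec} holds.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{main}$]
(a) Iterating \eqref{rec} gives, for integers $k_j\geq0$,
\begin{equation}\label{iter}
c\Big(w+\sum_{j=1}^mk_j\ba_j\Big)
=c(w)\prod_{j=1}^m\frac{(w_j)_{k_j}}{(-\ell_j)^{k_j}}.
\end{equation}
Taking integer and fractional parts of coordinates, we can write each point of $M$
in exactly one way as $\bb+\sum_jk_j\ba_j$ with $\bb\in\cB$ and $k_j\in\ZZ_{\geq0}$.
So $c$ is determined by its values on $\cB$. These values are arbitrary: if we
\emph{define} $c$ by \eqref{iter} with $w=\bb\in\cB$, then raising $k_j$ by $1$
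multiplies $c$ by $-(b_j+k_j)/\ell_j$, which is \eqref{rec}. Part (a) now follows
from Proposition~\ref{taylor}.

(b) Write $\xi_\bb(x^u)=\sum_sg_s\lambda^s$, so that
$g_s=c(u+s\ba_0)(-\ell_0)^s/s!$. The function $c$ belonging to $\xi_\bb$ vanishes
outside $\bb+\ZZ A$. Hence all $g_s$ vanish if $u\not\equiv\bb\pmod{\ZZ A_+}$.
Otherwise, since $\ba_0$ has order $\ell_0$ modulo $\ZZ A$, there is a unique $t$
as in the statement, the $k_j$ are the integer parts of the $w_j$, and $g_s=0$
unless $s\equiv t\pmod{\ell_0}$. By \eqref{iter}, $g_t\lambda^t$ is the factor in
front of the sum in \eqref{formula}.

Now apply \eqref{iter} at the point $u+s\ba_0$, with the shift
$\ell_0\ba_0=\sum_j\ell_j\ba_j$. Since
$(-\ell_0)^{\ell_0}=\prod_j(-\ell_0)^{\ell_j}$, the result is
\begin{equation}\label{ratio}
g_{s+\ell_0}\prod_{i=1}^{\ell_0}(s+i)
=g_s\prod_{j=1}^m\prod_{i=0}^{\ell_j-1}\Big(s+\frac{\ell_0(u_j+i)}{\ell_j}\Big).
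\end{equation}
Each side has $\ell_0$ linear factors. Put $s=t+\sigma\ell_0$ and divide each
factor by $\ell_0$. The factors become $\sigma+(t+i)/\ell_0$ on the left and
$\sigma+(w_j+i)/\ell_j$ on the right. This is the recursion for the coefficients of
the sum in \eqref{formula}.
\end{proof}

\section{The fundamental solution matrix}

Put $\cW'=\CC(\lambda)\otimes_{\CC[\lambda]}\cW$, a module over
$\cD'=\CC(\lambda)\langle\partial_\lambda\rangle$. Each $\xi_\bb$ extends to a
$\cD'$-linear map $\cW'\to\CC((\lambda))$. Let $Y$ be the matrix, indexed by
$\cB$, with entry $\xi_{\bb'}(x^\bb)$ in row $\bb$ and column $\bb'$. By
Theorem~\ref{main}(a) we have $Y(0)=I$, so $Y$ is invertible over
$\CC[[\lambda]]$. If $\eta=\sum_\bb p_\bb x^\bb$ with $p_\bb\in\CC(\lambda)$, then
we have the equality of row vectors
\begin{equation}\label{coords}
(\xi_\bb(\eta))_{\bb\in\cB}=(p_\bb)_{\bb\in\cB}\,Y.
\end{equation}

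The next result is \cite[Proposition~5.34]{AS}. The substitution
$u\mapsto u-\ba_j+\ba_0$ in its proof is taken from \cite[Proposition~5.5]{AS}.

\begin{proposition}\label{basis}
The $x^\bb$, $\bb\in\cB$, form a basis of $\cW'$ over $\CC(\lambda)$.
\end{proposition}

\begin{proof}
They are independent by \eqref{coords}. Let $U$ be their span and suppose that
$U\neq\cW'$. Put $\deg u=\sum_ju_j$. Only finitely many points of $M$ have degree
below a given bound. So among the $u$ with $x^u\notin U$, those of least degree
form a finite nonempty set $E$.

Let $u\in E$. As $u\notin\cB$, we have $u-\ba_j\in M$ for some $j$, and
$x^{u-\ba_j}\in U$ by minimality. The relation $r_j(u-\ba_j)=0$ gives
\[
x^u\equiv\lambda x^{u'}\pmod U,\qquad u'=u-\ba_j+\ba_0.
\]
Since $\deg u'=\deg u$, it follows that $u'\in E$. Repeating this step, we
eventually visit some $w\in E$ twice. Then $(1-\lambda^k)x^w\in U$ for some
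$k\geq1$, and so $x^w\in U$, a contradiction.
\end{proof}

\begin{corollary}\label{fund}
An element of $\cW'$ killed by every $\xi_\bb$ is zero. If $C$ is the matrix defined
by $D_\lambda x^\bb=\sum_{\bb'}C_{\bb\bb'}x^{\bb'}$ in $\cW'$, then $Y$ is the
fundamental solution matrix of the Picard-Fuchs equation $dY/d\lambda=CY$ with
$Y(0)=I$.
\end{corollary}

\begin{proof}
The first assertion follows from \eqref{coords}. For the second, apply the
solutions to the equations defining $C$.
\end{proof}

To locate the nonzero entries of $Y$, define for $u\in M$
\[
T(u)=\{t\in\{0,\dots,\ell_0-1\}\mid
\text{no coordinate of $u+t\ba_0$ is a positive integer}\}.
\]

\begin{corollary}\label{nonzero}
Exactly $|T(u)|$ of the series $\xi_\bb(x^u)$, $\bb\in\cB$, are nonzero. Their
orders of vanishing at $\lambda=0$ are the elements of $T(u)$.
\end{corollary}

\begin{proof}
In Theorem~\ref{main}(b), the points $\bb\equiv u\pmod{\ZZ A_+}$ correspond
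bijectively to the values of $t$. The sum in \eqref{formula} has constant term $1$.
The factor in front of it vanishes if and only if $b_j=0<k_j$ for some $j$, that
is, some $w_j$ is a positive integer.
\end{proof}

The following consequence is the result used in \cite[Sections~9 and~11]{AS} to
obtain a basis of de Rham cohomology.

\begin{corollary}
If $u\in M$ is interior, then $x^u$ lies in the $\CC(\lambda)$-span of the $x^\bb$
with $\bb\in\cB$ interior.
\end{corollary}

\begin{proof}
Let $\bb\in\cB$ have $b_j=0$ for some $j$. Then \eqref{formula} vanishes whenever
$w$ is interior. This shows that $\xi_\bb(x^u)=0$ for interior $u$, and that
$\xi_\bb(x^{\bb'})=0$ for $\bb'\in\cB$ different from $\bb$ (where $t\geq1$). Also
$\xi_\bb(x^\bb)=1$, because of the factor $(0)_\sigma$. So $\xi_\bb(x^u)$ is the
coefficient of $x^\bb$ in $x^u$, and it is zero.
\end{proof}

\section{Differential equations satisfied by the monomials}

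\begin{proposition}\label{order}
For $u\in M$, the least order of a nonzero operator in $\cD'$ that kills
$x^u\in\cW'$ is $|T(u)|$.
\end{proposition}

\begin{proof}
Put $r=|T(u)|$. An operator that kills $x^u$ also kills the $r$ series of
Corollary~\ref{nonzero}. They are linearly independent over $\CC$, so the operator
has order at least $r$. On the other hand, the $r+1$ vectors
$(\xi_\bb(D_\lambda^ix^u))_{\bb\in\cB}$, $i=0,\dots,r$, are supported in the same
$r$ positions, so they are dependent over $\CC((\lambda))$. By \eqref{coords}, so
are the coordinate vectors of $x^u,D_\lambda x^u,\dots,D_\lambda^rx^u$. These have
entries in $\CC(\lambda)$, hence are dependent over $\CC(\lambda)$.
\end{proof}

Let $R$ be the number of interior points of $\cB$ in $u+\ZZ A_+$. Equivalently, $R$
counts the $t\in\{0,\dots,\ell_0-1\}$ for which $u+t\ba_0$ has no integer
coordinate. As $u+t\ba_0$ is interior for $t\geq1$, we have $|T(u)|\leq R+1$.
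Moreover $|T(u)|=R$ if $u$ is interior, and $|T(u)|=R+1$ if $u\in\cB$ is not
interior. Thus Proposition~\ref{order} contains \cite[Proposition~8.1]{AS}.

For the basis monomials the operator can be written down. Fix $\bb\in\cB$, and put
$T=T(\bb)$, $\delta=\lambda\partial_\lambda$ and
\[
Q(z)=\prod_{j=1}^m\prod_{i=0}^{\ell_j-1}\Big(z+\frac{\ell_0(b_j+i)}{\ell_j}\Big).
\]
Below, $t$ ranges over $\{0,\dots,\ell_0-1\}$. The following theorem contains
\cite[Proposition~6.14 and Theorems~6.17, 6.18 and~8.2]{AS}.

\begin{theorem}\label{operator}
{\bf (a)} The factor $z+\ell_0-t$ divides $Q(z)$ if and only if $t\notin T$.

{\bf (b)} Put $P_\bb(z)=\prod_{t\in T}(z-t)$ and
$Q_\bb(z)=Q(z)/\prod_{t\notin T}(z+\ell_0-t)$. Then
\[
L_\bb=P_\bb(\delta)-\lambda^{\ell_0}Q_\bb(\delta)
\]
is an operator of least order killing $x^\bb\in\cW'$. The nonzero entries in row
$\bb$ of $Y$ form a basis of its solutions.
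\end{theorem}

\begin{proof}
(a) The equation $\ell_0-t=\ell_0(b_j+i)/\ell_j$ says that
$b_j+t\ell_j/\ell_0=\ell_j-i$. The left-hand side is the $j$-th coordinate of
$\bb+t\ba_0$ and is less than $\ell_j+1$. So the equation holds for some
$i\in\{0,\dots,\ell_j-1\}$ exactly when this coordinate is a positive integer.

(b) Let $\sum_sg_s\lambda^s$ be an entry in row $\bb$. In \eqref{ratio}, with
$u=\bb$, cancel the positive factors $s+\ell_0-t$ for $t\notin T$. This leaves
\[
P_\bb(s+\ell_0)g_{s+\ell_0}=Q_\bb(s)g_s\qquad(s\geq0).
\]
For $0\leq s<\ell_0$ we have $P_\bb(s)g_s=0$, since $g_s\neq0$ forces $s\in T$ by
\eqref{formula} and Corollary~\ref{nonzero}. Therefore $L_\bb$ kills every entry in
row $\bb$, and so it kills $x^\bb$ by Corollary~\ref{fund}. Both $P_\bb$ and
$Q_\bb$ have degree $|T|$, so $L_\bb$ has order $|T|$. The remaining assertions
follow from Proposition~\ref{order} and Corollary~\ref{nonzero}.
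\end{proof}

To put $L_\bb$ in classical form, set $r=|T|$ and let $\beta_1,\dots,\beta_r$ be the
numbers $1-t/\ell_0$, $t\in T$. Let $\alpha_1,\dots,\alpha_r$ be what is left of the
list of the $(b_j+i)/\ell_j$ after deleting one copy of $1-t/\ell_0$ for each
$t\notin T$. With $y=\lambda^{\ell_0}$ and $\delta_y=y\,d/dy$ we then have
\[
\ell_0^{-r}L_\bb=\prod_{k=1}^r(\delta_y+\beta_k-1)-y\prod_{k=1}^r(\delta_y+\alpha_k).
\]
For $u=\bb$, the parameters of the sum in \eqref{formula} are those for $t=0$, each
increased by $t/\ell_0$. The same $\ell_0-r$ factors therefore cancel throughout row
$\bb$, and every nonzero entry of that row is a constant times $\lambda^t$ times an
${}_rF_{r-1}$ in $\lambda^{\ell_0}$.

{\bf Example.} In the example of Section~1 we have $T(\bb)=\{0,4\}$ and
$T(\bb')=\{0,2\}$. Theorem~\ref{operator} gives
\[
L_\bb=\delta(\delta-4)-\lambda^6(\delta+1)^2,\qquad
L_{\bb'}=\delta(\delta-2)-\lambda^6(\delta+5)^2.
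\]

\end{document}
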